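\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}

\title{Strong shift equivalence and Cuntz--Krieger algebras:\\ a proof by moving brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto proved that a factorization $A=CD$, $B=DC$ gives an isomorphism $\cO_A\otimes\cK\cong\cO_B\otimes\cK$ that preserves the diagonals, intertwines the generalized gauge actions, and induces $C^t$ on $K_0$. We give a short proof. The two algebras are represented on one Hilbert space, where they are equal, and every assertion is an instance of one identity between prefix replacements.
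\end{abstract}

\section{The theorem and its known proofs}

\subsection*{Notation}
A nonnegative integer matrix $A$, possibly rectangular, has an edge set $E_A$ with $A(v,w)$ edges from $v$ to $w$. A path $\mu$ starts at $s(\mu)$ and ends at $r(\mu)$. Juxtaposition means concatenation and always presupposes matching endpoints. For square $A$, let $V_A$ be the vertex set and $X_A$ the space of infinite paths $a_1a_2\cdots$.

The Cuntz--Krieger algebra $\cO_A$ is the universal unital $C^*$-algebra generated by partial isometries $S_a$, $a\in E_A$, with
\begin{equation}\label{CK}
\sum_a S_aS_a^*=1,\qquad S_a^*S_a=P_{r(a)},\qquad\text{where } P_v=\sum_{s(a)=v}S_aS_a^* .
\end{equation}
Put $S_{a_1\cdots a_m}=S_{a_1}\cdots S_{a_m}$, and $S_v=P_v$ for paths of length zero. The elements $S_\mu S_\nu^*$ with $r(\mu)=r(\nu)$ span a dense $*$-subalgebra. The diagonal $\cD_A$ is the closed span of the $S_\mu S_\mu^*$. It is identified with $C(X_A)$ by regarding $S_\mu S_\mu^*$ as the indicator of the paths beginning with $\mu$. We write $\cK$ for the compact operators on $\ell^2(\N)$, $e_{ij}$ for its matrix units, and $\cC$ for its diagonal.

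For $u\in C(X_A,\T)$, let $\rho^A_u$ be the automorphism $S_a\mapsto uS_a$. Constant functions give the gauge action. The generalized gauge automorphism $\rho^{A,f}_t$ of \cite{M}, for $f\in C(X_A,\Z)$, is the case $u=\exp(2\pi itf)$. Cuntz's isomorphism \cite{Cu}
\[
\epsilon_A\colon K_0(\cO_A)\to\Z^{V_A}/(1-A^t)\Z^{V_A}
\]
sends $[P_v]$ to the class of the $v$th basis vector. These conventions agree with \cite[\S\S2--3]{M}. (For a $0$--$1$ matrix, the generators used in \cite{CK} are the sums $\sum_{s(a)=v}S_a$. They give the same diagonal and the same automorphisms.)

Suppose $A=CD$ and $B=DC$ for nonnegative integer matrices $C,D$. Fix any endpoint-preserving identifications of $E_A$ with the paths $cd$, and of $E_B$ with the paths $dc$, where $c\in E_C$ and $d\in E_D$. Deleting the first letter defines
\[
\tau\colon X_A\to X_B,\qquad (c_1d_1)(c_2d_2)\cdots\longmapsto(d_1c_2)(d_2c_3)\cdots .
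\]
The map $\psi\colon C(X_B,\Z)\to C(X_A,\Z)$ of \cite{M} is $\psi(g)=g\circ\tau$.

\begin{theorem}[{Matsumoto \cite[Theorem 1.2]{M}}]\label{main}
Let $A=CD$ and $B=DC$ be irreducible non-permutation matrices. There is an isomorphism $\Phi\colon\cO_A\otimes\cK\to\cO_B\otimes\cK$ such that:
\begin{enumerate}
\item[(i)] $\Phi(\cD_A\otimes\cC)=\cD_B\otimes\cC$;
\item[(ii)] $\Phi\circ(\rho^A_{u\circ\tau}\otimes\id)=(\rho^B_u\otimes\id)\circ\Phi$ for all $u\in C(X_B,\T)$;
\item[(iii)] $\Phi_*[P_v]=\sum_w C(v,w)[P_w]$ in $K_0(\cO_B)$, for all $v\in V_A$.
\end{enumerate}
\end{theorem}

By (ii), $\Phi$ intertwines $\rho_t^{A,\psi(g)}\otimes\id$ with $\rho_t^{B,g}\otimes\id$ for all $g$ and $t$. Statement (iii) says that $\epsilon_B\Phi_*\epsilon_A^{-1}$ is induced by $C^t$. This is the form in which the theorem appears in \cite{M}.

\subsection*{Previous work}
Cuntz and Krieger \cite[Theorem 3.8]{CK} and Cuntz \cite{Cu} showed that a conjugacy of two-sided shifts yields a stable isomorphism respecting the diagonal and the ordinary gauge action. Carlsen and Rout \cite{CR} proved this, and its converse, for all matrices without zero rows or columns. They pass to stabilized graphs and construct an isomorphism of their groupoids. They do not compute the map on $K_0$.

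The simplest proof of the whole of Theorem~\ref{main} that I know of is Matsumoto's. It has four parts.
\begin{enumerate}
\item A third algebra $\cO_Z$ is introduced, with $Z=\left(\begin{smallmatrix}0&C\\D&0\end{smallmatrix}\right)$. A theorem from \cite{M04} identifies $\cO_A$ and $\cO_B$, with their diagonals, as complementary corners of it.
\item Families of isometries are used to build a multiplier $V$ of $\cO_Z\otimes\cK$. One computes $VV^*$ and $V^*V$ and checks that $V$ normalizes the diagonal.
\item Conjugation by $V$ is shown to be equivariant.
\item The map on $K_0$ is computed for the edge matrices and transferred to $A$ and $B$ using lemmas from \cite{M17}.
\end{enumerate}
The bipartite construction also underlies the Morita equivalences in \cite{DS,Ba,MPT}. Brix and Gautam \cite{BG} refine these to include diagonals and weighted gauge actions. Eilers and Ruiz \cite{ER} treat in-splitting and out-splitting separately. Carlsen, Dor-On and Eilers \cite{CDE} represent a shift equivalence on a single Hilbert space, and reach a stable isomorphism through Pimsner dilations.

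\subsection*{What is new}
The contribution is the proof in Sections 2 and 3. We treat the matrix index of $\cK$ as the first letter of a path. The algebras $\cO_A\otimes\cK$ and $\cO_B\otimes\cK$ then become the same set of operators, and all four parts above are replaced by the identity \eqref{split} below. No third algebra, multiplier or groupoid is needed. Since $\Phi$ is the identity map, there is no need to check that it is well defined, multiplicative or bijective.

The proof quotes one result: \emph{$\cO_A$ is simple if $A$ is irreducible and not a permutation} \cite[Theorems 2.13 and 2.14]{CK}. Section 4, which is not needed for Theorem~\ref{main}, shows how to avoid even this and to drop irreducibility. It also recovers the unstabilized theorems of \cite{M}.

The ingredients are familiar. The representation on infinite paths is standard. Stabilizing by attaching something in front of each vertex goes back to Tomforde \cite{To}. The fact that finitely many copies of $\N$ form one copy of $\N$ is used in both \cite{M} and \cite{CR}. Extending a path by one edge to change its parity is a step in the identification of the corners of $\cO_Z$; see \cite{Ba,BG}. The observation here is that, in suitable coordinates, this step proves the entire theorem.

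\section{Prefix replacements}

A \emph{set of heads} for a square matrix $A$ is a set $H$ with a map $r\colon H\to V_A$. Think of $h\in H$ as an edge that ends at $r(h)$ and starts nowhere. Let $HX_A$ be the set of infinite words $ha_1a_2\cdots$. A \emph{prefix} is a finite word $ha_1\cdots a_m$ with $m\ge0$.

For prefixes $p,q$ with $r(p)=r(q)$, let $\theta(p,q)$ be the operator on $\ell^2(HX_A)$ that replaces $q$ by $p$:
\[
\theta(p,q)\,\delta_{qx}=\delta_{px},\qquad
\theta(p,q)\,\delta_\omega=0\quad\text{if $\omega$ does not begin with $q$.}
\]
For $u\in C(X_A)$, define $M_u\delta_{hx}=u(x)\delta_{hx}$, where $h\in H$ and $x\in X_A$.

\begin{lemma}\label{dict}
Let $A$ be irreducible and not a permutation, and let every fibre of $r\colon H\to V_A$ be countably infinite. Then $\cO_A\otimes\cK$ has a faithful representation on $\ell^2(HX_A)$ in which:
\begin{enumerate}
\item[(a)] $\cO_A\otimes\cK$ is the closed span of the $\theta(p,q)$, and $\cD_A\otimes\cC$ is the closed span of the $\theta(p,p)$;
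\item[(b)] the operators $\theta(ha,k)$, with $h,k\in H$ and $a\in E_A$, generate $\cO_A\otimes\cK$, and $\rho^A_u\otimes\id$ multiplies each of them on the left by $M_u$;
\item[(c)] for $h\in H$, the projection $\theta(h,h)$ has $K_0$-class $[P_{r(h)}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\delta_x\mapsto\delta_{ax}$ on $\ell^2(X_A)$, read as $0$ when $ax$ is not a path, satisfy \eqref{CK}. They define a nonzero representation of $\cO_A$, which is faithful by simplicity. Hence $\cO_A\otimes\cK$ acts faithfully on $\ell^2(X_A\times\N)$.

Choose $n\colon H\to\N$ bijective on each fibre, and identify $HX_A$ with $X_A\times\N$ by $hx\mapsto(x,n(h))$. Then $M_u=u\otimes1$ and
\[
\theta(h\mu,k\nu)=S_\mu S_\nu^*\otimes e_{n(h),n(k)},
\]
because both sides send $\delta_{(\nu x,n(k))}$ to $\delta_{(\mu x,n(h))}$ and kill all other basis vectors. Thus the families $\theta(p,q)$, $\theta(p,p)$, $\theta(ha,k)$ and $\theta(h,h)$ are exactly the families $S_\mu S_\nu^*\otimes e_{ij}$, $S_\mu S_\mu^*\otimes e_{ii}$, $S_a\otimes e_{ij}$ and $P_v\otimes e_{ii}$. So (a)--(c) restate the definitions.
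\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H=V_A\times\N$, with $r(v,i)=v$, as heads for $A$. Take the words $hc$, with $h\in H$ and $c\in E_C$, as a set $H'$ of heads for $B$, with $r(hc)=r(c)$. Since $B=DC$ has no zero column, neither has $C$. So the fibres of $H'$ are also countably infinite. Moving brackets,
\begin{equation}\label{brackets}
h\,(c_1d_1)(c_2d_2)\cdots\;=\;(hc_1)\,(d_1c_2)(d_2c_3)\cdots ,
\end{equation}
shows that $HX_A$ and $H'X_B$ are the same set $\Omega$ of words. By Lemma~\ref{dict}, both $\cO_A\otimes\cK$ and $\cO_B\otimes\cK$ act faithfully on $\ell^2(\Omega)$.

Among the finite words $hc_1d_1c_2\cdots$, those with an odd number of letters are the prefixes for $A$, and those with an even number are the prefixes for $B$. In both cases $\theta(p,q)$ replaces $q$ by $p$. Sorting the words that begin with $q$ by their next letter $e$ gives the finite sum
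\begin{equation}\label{split}
\boxed{\;\theta(p,q)=\sum_e\theta(pe,qe).\;}
\end{equation}
Here $e$ runs over the edges leaving $r(q)$: those of $E_C$ if $p,q$ are prefixes for $A$, and those of $E_D$ if they are prefixes for $B$.

\smallskip
(i) Identity \eqref{split} writes each $\theta(p,q)$ for $A$ as a sum of such operators for $B$, and vice versa. By (a), the two algebras are equal. Let $\Phi$ be the identity map. The case $p=q$ shows that the two diagonals are equal.

\smallskip
(ii) By \eqref{brackets}, $M_{u\circ\tau}$ for $A$ and $M_u$ for $B$ are the same operator $M$. Identity \eqref{split} writes each generator for $A$ as a sum of generators for $B$:
\[
\theta\big(h(cd),\,k\big)=\sum_{c'}\theta\big((hc)(dc'),\,(kc')\big).
\]
By (b), $\rho^A_{u\circ\tau}\otimes\id$ multiplies the left side by $M$, and $\rho^B_u\otimes\id$ multiplies each term on the right by $M$. The two automorphisms agree on generators, so they are equal.

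\smallskip
(iii) Choose $h\in H$ with $r(h)=v$. Identity \eqref{split} gives $\theta(h,h)=\sum_c\theta(hc,hc)$. By (c),
\[
\Phi_*[P_v]=\sum_{s(c)=v}[P_{r(c)}]=\sum_wC(v,w)[P_w].\qedhere
\]
\end{proof}

The isomorphism obtained is Matsumoto's. Indeed, number $H$ by $n(v,i)=i$. The numbering $n'$ of $H'$ defines isometries $J_c\delta_i=\delta_{n'((s(c),i)c)}$ of $\ell^2(\N)$, and the formula in (ii) becomes $\Phi(S_{cd}\otimes T)=\sum_{c'}S_{dc'}\otimes J_cTJ_{c'}^*$.

The argument also gives the statement for strong shift equivalence \cite[Corollary 1.3]{M}, with no condition on the intermediate matrices.

\begin{corollary}
Let $A=A_0$ and $B=A_m$ be irreducible non-permutation matrices, where $A_{i-1}=C_iD_i$ and $A_i=D_iC_i$ for $1\le i\le m$. Let $\tau_i\colon X_{A_{i-1}}\to X_{A_i}$ be the associated maps. Then the conclusion of Theorem~\ref{main} holds with $C=C_1\cdots C_m$ and $\tau=\tau_m\circ\cdots\circ\tau_1$.
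\end{corollary}

\begin{proof}
Move the brackets $m$ times, ending with the heads $hc_1\cdots c_m$ for $B$, where $c_i\in E_{C_i}$. Since $B^m=D_m\cdots D_1C$, the matrix $C$ has no zero column, so Lemma~\ref{dict} applies at both ends of the chain. Identities \eqref{brackets} and \eqref{split} need no hypothesis on the matrices, so they apply at every step. They show that the span of the $\theta(p,q)$ and the span of the $\theta(p,p)$ never change, that each generator $\theta(ha,k)$ for $A$ is a sum of such generators for $B$, and that $\theta(h,h)=\sum\theta(hc_1\cdots c_m,hc_1\cdots c_m)$. Conclude as before.
\end{proof}

\section{Complements}

\subsection*{Without simplicity or irreducibility}
Simplicity served only to make a representation faithful. A few more lines give a proof from the universal property alone.

\begin{proposition}
Theorem~\ref{main} holds whenever $A=CD$ and $B=DC$ have no zero rows or columns.
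\end{proposition}

\begin{proof}
Let $L_A\subset\cO_A\otimes\cK$ be the linear span of the $S_\mu S_\nu^*\otimes e_{ij}$. In the proof of Lemma~\ref{dict}, tensor the operator representing $S_a$ with the bilateral shift $W$ on $\ell^2(\Z)$. Relations \eqref{CK} still hold, and $\theta(p,q)$ is replaced by
\[
\tilde\theta(p,q)=\theta(p,q)\otimes W^{|p|-|q|},
\]
where $|h\mu|$ is the length of $\mu$.

This representation is injective on $L_A$. Using $S_\mu S_\nu^*=\sum_aS_{\mu a}S_{\nu a}^*$, write a given element with all $\nu$ of the same length. It then acts as $\sum\lambda_{p,q}\tilde\theta(p,q)$ with all $q$ of the same length. Fix $q$ and an infinite continuation $qx$. The vector $\delta_{qx}\otimes\delta_0$ is sent to $\sum_p\lambda_{p,q}\,\delta_{px}\otimes\delta_{|p|-|q|}$. These basis vectors are distinct, so the operator vanishes only if every $\lambda_{p,q}$ does.

The same holds for $L_B$. The operators $\tilde\theta$ satisfy \eqref{split}, since appending $e$ to both prefixes preserves the difference of their lengths. So $L_A$ and $L_B$ have the same image, which gives a $*$-isomorphism $\Phi\colon L_A\to L_B$.

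Every $*$-homomorphism $\alpha$ from $L_A$ to a $C^*$-algebra is contractive. Indeed, by universality $y\mapsto\alpha(y\otimes e_{11})$ extends to a $*$-homomorphism $\alpha_0$ on $\cO_A$. Then
\[
y\otimes e_{ij}\longmapsto\alpha(1\otimes e_{i1})\,\alpha_0(y)\,\alpha(1\otimes e_{1j})
\]
extends $\alpha$ and is a $*$-homomorphism on each of the $C^*$-algebras $\cO_A\otimes M_m(\mathbb C)$. Hence $\Phi$, and likewise $\Phi^{-1}$, extends to the closure.

The proofs of (i) and (iii) are unchanged. So is the proof of (ii) for locally constant $u$, since the automorphisms then preserve $L_A$ and $L_B$. Every $u\in C(X_B,\T)$ is a uniform limit of locally constant $\T$-valued functions, so (ii) follows on generators, and hence everywhere.
\end{proof}

\subsection*{Without stabilization}
For completeness we recover the unstabilized results of \cite{M}. Square matrices are again irreducible and not permutations. Let $\cT_A$ be the triple consisting of $\cO_A$, $\cD_A$ and the ordinary gauge action.

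\begin{corollary}[{\cite[Theorem 4.2]{M}}]\label{out}
If $B$ is an out-splitting of $A$, then $\cT_A\cong\cT_B$.
\end{corollary}

\begin{proof}
An out-splitting is a factorization $A=CD$, $B=DC$ in which each column of $C$ has sum $1$ \cite[\S2.4]{LM}. Take $H=V_A$, with one head at each vertex. Then $H'$ also has one head at each vertex. Sections 2 and 3 apply with $\N$ replaced by a point, and so with $\cK$ replaced by $\mathbb C$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.4]{M}}]
The two-sided shifts of $A$ and $B$ are conjugate if and only if there is a chain $A=A_0,\dots,A_l=B$ such that, for each $i$, either $\cT_{A_i}\cong\cT_{A_{i+1}}$ or $\cT_{A_i^t}\cong\cT_{A_{i+1}^t}$.
\end{theorem}

\begin{proof}
As in \cite{M}, we use Williams' decomposition theorem (\cite{Wi}, \cite[\S7.1]{LM}): if the shifts are conjugate, then $A$ and $B$ are joined by out-splittings, in-splittings and their inverses. These moves preserve our standing hypothesis. An in-splitting is an out-splitting of the transpose, so Corollary~\ref{out} gives the chain.

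For the converse, transposing a matrix replaces its two-sided shift by the inverse. It therefore suffices to obtain a conjugacy from an isomorphism $\Psi\colon\cT_B\to\cT_A$. Let $\eta\colon X_B\to X_A$ be the homeomorphism with $\Psi(f)=f\circ\eta^{-1}$ for $f\in C(X_B)$. Represent $\cO_A$ on $\ell^2(X_A)$ as in Lemma~\ref{dict}, and write $\sigma$ for both one-sided shifts.

Let $by\in X_B$ with $b\in E_B$, and put $\xi=\Psi(S_b)\delta_{\eta(y)}$. The function $S_b^*fS_b$ has value $f(by)$ at $y$, so $\langle\Psi(f)\xi,\xi\rangle=f(by)$ for all $f\in C(X_B)$. Hence $\xi$ is a unimodular multiple of $\delta_{\eta(by)}$.

Approximate $\Psi(S_b)$ by a combination of monomials $S_\mu S_\nu^*$, and apply the contraction $T\mapsto\int_\T\bar z\rho^A_z(T)\,dz$, which fixes $\Psi(S_b)$. This puts $\Psi(S_b)$ at distance less than $1$ from a combination of monomials with $|\mu|=|\nu|+1\le m+1$, where $m$ is independent of $b$ and $y$. One of these monomials must send $\delta_{\eta(y)}$ to $\delta_{\eta(by)}$. Therefore $\sigma^{m+1}\eta(by)=\sigma^m\eta(y)$.

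This says that $F=\sigma^m\eta$ commutes with the shifts (the same device is used in \cite{CR}). By symmetry, after increasing $m$, so does $G=\sigma^m\eta^{-1}$. Then $FG=\sigma^mF\eta^{-1}=\sigma^{2m}$, and likewise $GF=\sigma^{2m}$. The two-sided shifts are the inverse limits of the one-sided shifts, and there $\sigma$ is invertible. So $F$ induces a conjugacy.
\end{proof}

\end{document}
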